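\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{notation}[definition]{Notation}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{problem}[definition]{Problem}
\newenvironment{pf}{\noindent{\it Proof.} }{\hfill$\Box$\medskip}
\newcommand{\G}{\Gamma}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Triangle-free distance-regular graphs with an eigenvalue of multiplicity $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a triangle-free distance-regular graph with diameter $D\ge3$ and valency $k\ge3$. Each eigenvalue of $\G$ other than $\pm k$ has multiplicity at least $k$. The graphs attaining this bound have been classified under the assumption that the intersection number $a_2$ is zero. We remove this assumption for large diameter. We show that for $D\ge60$ the bound is attained if and only if $\G$ is the $D$-cube, the folded $(2D+1)$-cube, or the graph of $D\times D$ Hermitian matrices over ${\rm GF}(4)$. For arbitrary $D$, we show that a graph attaining the bound with $a_2\ne0$ is a Hermitian forms graph or satisfies $k\le(a_2+c_2)^2$. The main tool is an inequality, one for each primitive idempotent, that is attached to an edge of the second subconstituent.
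\end{abstract}

\section{Introduction}

Let $\G$ be a distance-regular graph with diameter $D\ge3$, valency $k\ge3$, and intersection numbers $a_i,b_i,c_i$ (Section 2 contains the definitions). Suppose $\G$ has no triangle. Then each eigenvalue other than $\pm k$ has multiplicity at least $k$; see \cite{ter}. This paper concerns the problem of finding the graphs that attain the bound. We first review what is known.

\bigskip\noindent
Yamazaki \cite{yam} showed that a bipartite graph attaining the bound is 2-homogeneous, and Nomura \cite{nom} classified the 2-homogeneous bipartite graphs. Juri\v{s}i\'c, Koolen and Miklavi\v{c} \cite{jkm} extended the classification to all graphs with $a_2=0$. Much less is known for $a_2\ne0$. The case $D=3$ is studied in \cite{jkz}. Coolsaet, Juri\v{s}i\'c and Koolen \cite{cjk} showed that if $D\ge4$ and $a_4=0$ then $\G$ is an antipodal cover of a strongly regular graph, so $D\le5$. In the language of \cite{jtz}, the problem is to find the triangle-free graphs with a light tail. As far as we know, no classification has been obtained for $a_2\ne0$ and $a_4\ne0$, however large $D$ is taken. This case occurs for every $D\ge4$, since the Hermitian forms graph $\Her(D,4)$ attains the bound.

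\bigskip\noindent
Our main result is Theorem \ref{main}. For $D\ge60$ we show that the following are equivalent: (i) $\G$ has an eigenvalue of multiplicity $k$; (ii) $\G$ is the $D$-cube, the folded $(2D+1)$-cube, or $\Her(D,4)$.

\bigskip\noindent
To describe the other results, assume $\G$ attains the bound and $a_2\ne0$. We attach to $\G$ a nonnegative integer $t$, which counts certain configurations on four vertices. For $t=0$, $k\ge5$ and any $D\ge3$, we show that $\G$ is $\Her(D,4)$ or $k=21$. It follows that $\G$ is $\Her(D,4)$ whenever $k>(a_2+c_2)^2$. We then show that $t\ne0$ forces $D<60$. We do not classify the graphs with $t\ne0$, and we do not expect the constant $60$ to be optimal.

\bigskip\noindent
One step of the method parallels the work of MacLean and Terwilliger \cite{mt} on bipartite graphs. They restrict each primitive idempotent to the second subconstituent and use its positivity. This gives one inequality per eigenvalue; equality can occur only at an extreme eigenvalue, and it makes the local structure rigid. Our graphs are not bipartite, so the second subconstituent has edges, and we apply a positivity argument to one such edge. The eigenvalue of multiplicity $k$ gives equality. The inequalities for the other eigenvalues locate it in the spectrum and keep $\theta_1$ away from $k$.

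\bigskip\noindent
Several other ingredients have precedents. Lemma \ref{frame} is the argument behind the multiplicity bound; compare \cite{jkm,cjk}. The lines in Section 6 correspond to the strongly closed subgraphs of Suzuki \cite{suz}. Ivanov and Shpectorov \cite{is} used a local projective space to characterize $\Her(D,4)$ by its intersection array, and van Bon and Brouwer \cite{vbb} determined its antipodal covers. Lemmas \ref{ball} and \ref{window} use standard test functions; compare \cite{kpy,nil}. We prove what we need of these directly.

\section{Preliminaries on distance-regular graphs}

Our general references are \cite{bcn,god}. Throughout, $\G$ is a distance-regular graph with vertex set $X$, distance $\partial$, diameter $D\ge3$ and valency $k\ge3$. The $i$th {\it subconstituent} $\G_i(x)$ consists of the vertices at distance $i$ from $x$, and $\G(x)=\G_1(x)$. For $\partial(x,y)=i$ put
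\[
C_x(y)=\G(x)\cap\G_{i-1}(y),\quad A_x(y)=\G(x)\cap\G_i(y),\quad B_x(y)=\G(x)\cap\G_{i+1}(y).
\]
These sets have sizes $c_i,a_i,b_i$. The $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and $c_i\le b_j$ for $i+j\le D$ \cite[Proposition 4.1.6]{bcn}.

\bigskip\noindent
Let $k=\theta_0>\theta_1>\cdots>\theta_D$ be the eigenvalues of $\G$. Let $\theta$ be one of them, with multiplicity $m$ and primitive idempotent $E$. Put $V=\mathbb R^X$, and for $y\in X$ let $\bar y\in EV$ be column $y$ of $E$, scaled to unit length. Then $\ip{\bar y}{\bar z}=\sigma_{\partial(y,z)}$, where $1=\sigma_0,\sigma_1,\ldots,\sigma_D$ are the {\it cosines} of $\theta$. Write $\sigma=\sigma_1=\theta/k$ and $\delta_i=\sigma_{i-1}-\sigma_i$. We have $\sum_{z\in\G(x)}\bar z=\theta\bar x$, which gives the equivalent recurrences
\begin{equation}\label{rec}
c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta\sigma_i,\qquad
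b_i\delta_{i+1}-c_i\delta_i=k(1-\sigma)\sigma_i .
\end{equation}

\begin{lemma}\label{signs} {\rm\cite[Chapter 13]{god}}
The cosines of $\theta_1$ are strictly decreasing. The cosines of $\theta_D$ satisfy $(-1)^i\sigma_i>0$ for $0\le i\le D$.
\end{lemma}

\begin{lemma}\label{quad} {\rm(Terwilliger; see \cite[Theorem 5.2.1]{bcn})}
If $a_1=0$ and $c_2\ge2$, then $b_i-c_i\le b_{i-1}-c_{i-1}-2$ for $1\le i\le D$.
\end{lemma}

\begin{theorem}\label{JKM} {\rm\cite{jkm}}
Assume $a_1=a_2=0$ and $D\ge6$. If $\G$ has an eigenvalue of multiplicity $k$, then $\G$ is the $D$-cube or the folded $(2D+1)$-cube.
\end{theorem}

\noindent
From now on $\G$ is triangle-free, that is, $a_1=0$. For $\theta\ne\pm k$ put $\rho=\delta_2/\delta_1$ and $e=\delta_3/\delta_1$. The cases $i=1,2$ of (\ref{rec}) give
\begin{gather}
\rho=\frac{\theta+1}{k-1},\qquad 1-\sigma_2=(1+\rho)\delta_1=k(\sigma^2-\sigma_2)>0,\label{rho}\\
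k\sigma_2=k\rho^2-(1+\rho)^2,\qquad b_2e=c_2\rho+k\sigma_2.\label{e}
\end{gather}
In particular $\rho>-1$ and $\sigma_2<\rho^2$. For $\rho\ne0$ we have
\begin{equation}\label{F}
b_2e/\rho=F(\rho),\qquad\mbox{where}\quad F(\lambda)=(k-1)\lambda+c_2-2-1/\lambda .
\end{equation}
The function $F$ is increasing on $(-\infty,0)$ and on $(0,\infty)$.

\bigskip\noindent
The vertices of $\Her(n,4)$ are the $n\times n$ Hermitian matrices over ${\rm GF}(4)$, and the distance between two of them is the rank of their difference. By \cite[Section 9.5C]{bcn} this graph is distance-regular with diameter $n$ and
\[
k=(4^n-1)/3,\qquad a_1=0,\qquad c_2=2,\qquad a_2=3 .
\]
Its eigenvalue $-(k+1)/2$ has multiplicity $k$, and the corresponding cosines are the distinct numbers
\begin{equation}\label{hercos}
\frac{(3k+1)(-1/2)^i-1}{3k}\qquad(0\le i\le n).
\end{equation}

\section{A local inequality}

\begin{lemma}\label{frame}
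Let $\theta\ne\pm k$ be an eigenvalue with multiplicity $m$, and let $x\in X$. Then $m\ge k$, and for $\xi\in EV$,
\begin{equation}\label{fr}
\sum_{z\in\G(x)}\ip{\xi}{\bar z}^2\le(1-\sigma_2)\|\xi\|^2+k\sigma_2\ip{\xi}{\bar x}^2 .
\end{equation}
If $m=k$, then equality holds for all $\xi$, and $EV$ is spanned by $\bar x$ and the $\bar z$ $(z\in\G(x))$.
\end{lemma}
\begin{pf}
The vectors $\bar z-\sigma\bar x$ $(z\in\G(x))$ are orthogonal to $\bar x$ and sum to zero. By (\ref{rho}) their Gram matrix is $(1-\sigma_2)(I-J/k)$, where $J$ is the all ones matrix. So their span has dimension $k-1$, and $m\ge k$. Let $\xi'$ be the projection of $\xi$ onto this span. The left side of (\ref{fr}) equals $(1-\sigma_2)\|\xi'\|^2+k\sigma^2\ip{\xi}{\bar x}^2$. Now use (\ref{rho}) and $\|\xi'\|^2\le\|\xi\|^2-\ip{\xi}{\bar x}^2$. The last inequality is an equality when $m=k$.
\end{pf}

\begin{notation}\label{N1}\rm
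For the rest of Sections 3--9, $\theta$ is an eigenvalue of multiplicity $k$. Note that $\theta\ne\pm k$. The symbols $\sigma_i,\delta_i,\rho,e,\bar y$ refer to $\theta$ unless we say otherwise.
\end{notation}

\begin{lemma}\label{bil}
Let $y\in\G_i(x)$, $y'\in\G_j(x)$ and $h=\partial(y,y')$. Then for $\alpha,\beta\in\mathbb R$,
\[
\sum_{z\in\G(x)}(\sigma_{\partial(y,z)}-\alpha)(\sigma_{\partial(y',z)}-\beta)
=(1-\sigma_2)(\sigma_h-\sigma_i\sigma_j)+k(\sigma\sigma_i-\alpha)(\sigma\sigma_j-\beta).
\]
In particular, for $0\le i\le D-1$,
\begin{align}
c_i\sigma_{i-1}^2+a_i\sigma_i^2+b_i\sigma_{i+1}^2&=1-\sigma_2+k\sigma_2\sigma_i^2,\label{m2}\\
c_i\delta_i^2+b_i\delta_{i+1}^2&=(1-\sigma_2)(1-\sigma_i^2)+k(1-\sigma)^2\sigma_i^2.\label{d2}
\end{align}
\end{lemma}
\begin{pf}
Polarize the equality in (\ref{fr}), evaluate it at $\bar y,\bar y'$, and use $\sum\bar z=\theta\bar x$ and (\ref{rho}). For (\ref{m2}) and (\ref{d2}) take $y=y'$, with $\alpha=\beta=0$ and $\alpha=\beta=\sigma_i$ respectively.
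\end{pf}

\section{The edges of the subconstituents}

\begin{definition}\rm
Let $2\le i\le D-1$ and let $yy'$ be an edge in $\G_i(x)$. We define
\[
u(y,y')=|C_x(y)\cap A_x(y')|,\qquad w(y,y')=|B_x(y)\cap A_x(y')|.
\]
No vertex lies in $C_x(y)\cap B_x(y')$ or $B_x(y)\cap C_x(y')$, so both numbers are symmetric in $y,y'$.
\end{definition}

\begin{lemma}\label{horiz}
For an edge in $\G_i(x)$ with numbers $u,w$, the cosines of any eigenvalue other than $\pm k$ satisfy
\[
u\delta_i^2+w\delta_{i+1}^2\le(1-\sigma_2)(1-\sigma).
\]
Equality holds for the eigenvalue $\theta$.
\end{lemma}
\begin{pf}
Take $\xi=\bar y-\bar y'$ in Lemma \ref{frame}.
\end{pf}

\begin{lemma}\label{count}
Let $2\le i\le D-1$ and $y\in\G_i(x)$. Then
\begin{equation}\label{cnt}
\sum_{y'\in A_y(x)}w(y,y')=\sum_{z\in B_x(y)}|A_y(x)\cap C_y(z)|\le b_i(c_{i+1}-c_i).
\end{equation}
If $u(y,y')>0$ for some $y'\in A_y(x)$, then $b_{i-1}>b_i$.
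\end{lemma}
\begin{pf}
Both sums count the pairs $y'\in A_y(x)$, $z\in B_x(y)$ with $\partial(y',z)=i$. The inequality holds since $C_y(x)\subseteq C_y(z)$. If $z\in C_x(y)\cap A_x(y')$, then $B_y(z)$ contains $B_y(x)$ and also $y'$.
\end{pf}

\begin{lemma}\label{vert}
Let $y\in\G_i(x)$ and $y'\in\G_{i+1}(x)$ be adjacent. Then
\[
|A_x(y)\cap A_x(y')|\,\delta_{i+1}^2=\theta(\sigma_i^2+\sigma_{i+1}^2)-k(1+\sigma_2)\sigma_i\sigma_{i+1}-(1-\sigma_2)\sigma .
\]
\end{lemma}
\begin{pf}
In Lemma \ref{bil} take $\alpha=\sigma_{i+1}$ and $\beta=\sigma_i$. The summand is $-\delta_{i+1}^2$ on $A_x(y)\cap A_x(y')$ and zero elsewhere.
\end{pf}

\section{The second subconstituent}

\begin{notation}\label{N2}\rm
For the rest of Sections 5--9 we assume $a_2\ne0$. Then $\G$ is not bipartite, so $-k$ is not an eigenvalue.
\end{notation}

\noindent
Let $yy'$ be an edge in $\G_2(x)$. There are no triangles, so $C_x(y)\subseteq A_x(y')$. Hence $u=c_2$ and
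\begin{equation}\label{wle}
w\le a_2-c_2 .
\end{equation}
Let $\theta'\ne k$ be any eigenvalue, with corresponding numbers $\rho',e'$. By Lemma \ref{horiz} and (\ref{rho}),
\begin{equation}\label{key}
c_2\rho'^2+we'^2\le1+\rho',\qquad\quad c_2\rho^2+we^2=1+\rho .
\end{equation}

\begin{lemma}\label{extreme}
Assume $e\ge0$. If $\rho>0$ then $\theta=\theta_1$. If $\rho<0$ then $\theta=\theta_D$.
\end{lemma}
\begin{pf}
Otherwise some eigenvalue $\theta'\ne k$ has $\rho'/\rho>1$. Since $e\ge0$, (\ref{F}) gives $|e'/\rho'|\ge|e/\rho|$. Also $(1+\rho')/\rho'^2<(1+\rho)/\rho^2$. This contradicts (\ref{key}).
\end{pf}

\begin{lemma}\label{wt}
We have $e\ne0$. The number $w$ is the same for all edges of all second subconstituents. The number $t=|A_x(y)\cap C_x(y')|$ is the same for all $x$ and all adjacent $y\in\G_2(x)$, $y'\in\G_3(x)$. Moreover $a_2w=b_2t$ and $c_3\ge c_2+t$.
\end{lemma}
\begin{pf}
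Suppose $e=0$. Then $\rho\ne0$ by (\ref{key}), so $\theta$ is $\theta_1$ or $\theta_D$ by Lemma \ref{extreme}. Now $\sigma_2=\sigma_3$ contradicts Lemma \ref{signs}. Thus $e\ne0$, and (\ref{key}) determines $w$. Lemma \ref{vert} determines $a_2-t$. The last two assertions come from (\ref{cnt}).
\end{pf}

\noindent
We put $\tau=t/a_2=w/b_2$, so that $0\le\tau\le1$.

\begin{lemma}\label{ident}
We have
\begin{equation}\label{id}
e\,\bigl(1-\tau(1+\rho)\bigr)=\rho^2,\qquad a_2\rho^2=(1+\rho)(we+1+\rho-c_2\rho).
\end{equation}
\end{lemma}
\begin{pf}
Set $i=2$ in (\ref{d2}), divide by $\delta_1^2$, and use (\ref{rho}), (\ref{e}). This gives
\[
c_2\rho^2+b_2e^2=(1+\rho)^2(1+\sigma_2)+k\sigma_2^2=(1+\rho)^2+\rho^2(b_2e-c_2\rho).
\]
By (\ref{key}) we get $b_2e(e-\rho^2)=(1+\rho)we^2$, which yields the first equation. By (\ref{e}),
\[
a_2\rho^2=(k-c_2-b_2)\rho^2=b_2(e-\rho^2)+(1+\rho)(1+\rho-c_2\rho),
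\]
and the second equation follows.
\end{pf}

\begin{corollary}\label{rnu}
Assume $\rho\ne0$, and put $r=-1-1/\rho$ and $\nu=-\rho/e$. Then
\begin{equation}\label{rn}
\nu=1+r(1-\tau),\qquad c_2+w/\nu^2=r(r+1),\qquad a_2=r(w/\nu+r+c_2).
\end{equation}
If $\rho<0$, then $r>0$, $\;1\le\nu\le r+1$, and $\theta=\theta_D$.
\end{corollary}
\begin{pf}
The equations restate (\ref{key}) and (\ref{id}). If $\rho<0$ then $0<1+\rho<1$, so $r>0$, and $e>0$ by (\ref{id}). Now apply Lemma \ref{extreme}.
\end{pf}

\section{The case $t=0$: a linear space}

In this section and the next we assume $t=0$ and $k\ge5$. Then $w=0$, so $c_2\rho^2=1+\rho$ and $e=\rho^2\neq0$.

\begin{lemma}
The number $r$ is a positive integer, $c_2=r(r+1)$, and $a_2=r^2(r+2)$.
\end{lemma}
\begin{pf}
Suppose $c_2=1$. Then $\theta$ or its algebraic conjugate equals $(k-1)(1+\sqrt5)/2-1$. This exceeds $k$, which is impossible. So $c_2\ge2$. By (\ref{rn}), $c_2=r(r+1)$ and $a_2=r(r+c_2)=c_2+r(c_2-1)$. Hence $r$ is a rational algebraic integer. It is nonzero, and it is nonnegative by (\ref{wle}).
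\end{pf}

\noindent
For $y\in\G_2(x)$ we call $L_x(y)=C_x(y)\cup A_x(y)$ a {\it line} at $x$. It has $\kappa=a_2+c_2$ points. Since $w=0$, the line $L_x(y)$ is constant on each connected component of $\G_2(x)$.

For $y\in\G_i(x)$ with $i<D$ and $\delta_{i+1}\ne0$, define $v_y\in\mathbb R^{\G(x)}$ by
\[
v_y(z)=(\sigma_{\partial(y,z)}-\sigma_{i+1})/\delta_{i+1}.
\]
For $i=2$ this vector is $-r$ on $C_x(y)$, is $1$ on $A_x(y)$, and is $0$ on $B_x(y)$.

\begin{lemma}\label{R}
For $y,y'\in\G_2(x)$ at distance $h$, the product $R_h=\ip{v_y}{v_{y'}}$ depends only on $h$. We have $R_2=r^2$ and $R_3=-r$. If $h=2$ then $v_y\ne v_{y'}$.
\end{lemma}
\begin{pf}
Lemma \ref{bil} gives a formula for $R_h$, from which
\begin{equation}\label{Rdiff}
R_{h-1}-R_h=(1+\rho)\rho^{-4}\,\delta_h/\delta_1 .
\end{equation}
For $h=1,2,3$ this equals $r(r+1)^3$, $-r(r+1)^2$, $r(r+1)$. Also $R_0=c_2r^2+a_2=r^4+2r^3+2r^2$. This gives $R_2$ and $R_3$, and shows $R_2\ne R_0$.
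\end{pf}

\begin{lemma}\label{linear}
Any two points of $\G(x)$ lie on a unique line. If $z$ is a point on a line $L$, then $L=L_x(y)=L_x(y')$ for some $y,y'$ with $z\in C_x(y)$ and $z\in A_x(y')$.
\end{lemma}
\begin{pf}
Let $z\in L_x(y_0)$. If $z\in A_x(y_0)$, then a common neighbor $y$ of $z,y_0$ lies in $\G_2(x)$, has the same line, and has $z\in C_x(y)$. If $z\in C_x(y)$, then any $y'\in A_y(x)$ has the same line as $y$, and $z\in A_x(y')$. This proves the second assertion.

Now let $z\in C_x(y)$, and put $L=L_x(y)$ and $Y=\G(z)\setminus\{x\}$. Pick $p\in A_y(x)$, so that $L_x(p)=L$ and $\partial(p,z)=2$. We claim that each of the $\kappa-1$ vertices $y'\in L_z(p)\setminus\{x\}$ has $L_x(y')=L$. This is clear if $y'$ is adjacent to $p$. Otherwise $x,z,y'$ is a path in $\G_2(p)$, so $L_p(x)=L_p(y')$. By Lemma \ref{R} at the vertex $p$, there is a vertex $p'\in C_p(y')\setminus C_p(x)$. Then $p'\in A_p(x)$, so $p,p',y'$ is a path in $\G_2(x)$. The claim follows.

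For any $z'\in\G(x)\setminus\{z\}$, the vertices $y'\in Y$ with $z'\in L_x(y')$ form the set $L_z(z')\setminus\{x\}$, which has size $\kappa-1$. So some line joins $z$ and $z'$. If $z'\in L$, then by the claim all these $y'$ have line $L$. Every line through $z$ is $L_x(y')$ for some $y'\in Y$, so the joining line is unique.
\end{pf}

\noindent
We write $\Pi_x$ for this linear space. It has more than one line, since $k=\kappa+b_2$.

\begin{lemma}\label{r1}
We have $r=1$, so that $c_2=2$, $a_2=3$ and $\theta=-(k+1)/2$. If $k\ne21$, then $D\ge4$ and $R_4=0$.
\end{lemma}
\begin{pf}
Two vertices of $\G_2(x)$ with different lines are at distance $2$, $3$ or $4$. Take two distinct lines through a point $z$. By Lemma \ref{linear} they are the lines of vertices $y,y'$ with $z\in A_x(y)\cap A_x(y')$. So $1$ is among $R_2,R_3,R_4$. If $\Pi_x$ has two disjoint lines, then $0$ is among these numbers as well. In that case $D\ge4$, $R_4=0$ and $r=1$.

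Otherwise $\Pi_x$ is a projective plane and $k=\kappa^2-\kappa+1$. If $r=1$ then $k=21$. Suppose $r\ge2$, and pick $p\in\G_3(x)$. Each $y\in C_p(x)$ has $C_x(y)\subseteq C_x(p)$, and also $A_x(y)\subseteq A_x(p)$ since $t=0$. Distinct $y,y'\in C_p(x)$ are at distance 2, so their lines are distinct by Lemma \ref{R}. Since $R_2=r^2$, these lines meet in a point of $C_x(y)\cap C_x(y')$. Each point of $C_x(y)$ is adjacent to $c_2$ vertices of $C_p(x)$, so $c_3=1+c_2(c_2-1)$. The sets $A_x(y)$ are disjoint, so $k\ge c_3(1+a_2)$. However,
\[
(c_2^2-c_2+1)(1+a_2)-(\kappa^2-\kappa+1)=r^2(r+2)^2(r^3-r^2-2r+1)>0,
\]
a contradiction.
\end{pf}

\section{The Hermitian forms graphs}

We keep the assumptions of Section 6 and assume further that $k\ne21$. Since $R_4=0$, (\ref{Rdiff}) gives $\delta_4/\delta_1=-1/8$. Hence $\sigma_i$ is given by (\ref{hercos}) for $0\le i\le4$.

Let $y\in\G_i(x)$ and $y'\in\G_j(x)$, where $i,j\in\{2,3\}$. Then $v_y$ is $-1,1,0$ on $C_x(y),A_x(y),B_x(y)$ respectively. Substituting (\ref{hercos}) in (\ref{rec}) and Lemma \ref{bil}, we obtain
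\begin{equation}\label{vv}
\sum_z v_y(z)=\frac{(-2)^i-1}{3},\qquad
\ip{v_y}{v_{y'}}=\frac{(-2)^{i+j-h}-1}{3}
\end{equation}
whenever $h=\partial(y,y')\le4$. In particular $a_3-c_3=-3$ and $a_3+c_3=21$, so $c_3=12$ and $a_3=9$.

For distinct $z,z'\in\G(x)$, let $z\vee z'$ be their common neighbor other than $x$. Its line is the line joining $z$ and $z'$.

\begin{lemma}\label{plane}
Let $z,z',z''$ be noncollinear in $\Pi_x$. Let $p$ be the common neighbor of $z\vee z'$ and $z\vee z''$ other than $z$. Then $p\in\G_3(x)$, and $C_x(p)\cup A_x(p)$ is a subspace of $\Pi_x$ that is a projective plane containing $z,z',z''$. The set $A_x(p)$ consists of the nine points, other than $z,z',z''$, on the sides of the triangle $zz'z''$.
\end{lemma}
\begin{pf}
The only neighbor of $x$ adjacent to both $z\vee z'$ and $z\vee z''$ is $z$. These two vertices have different lines, so they have no common neighbor in $\G_2(x)$. Hence $p\in\G_3(x)$. Put $C=C_x(p)$ and $A=A_x(p)$. Say that a line has type $(i,j)$ if it has $i$ points in $C$ and $j$ points in $A$.

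If $y\in\G_2(x)$ has a neighbor in $C$, then $\partial(y,p)$ is $1$, $2$ or $3$. By (\ref{vv}), $\ip{v_y}{v_p}$ is $5$, $-3$ or $1$ accordingly. Consider a line of type $(i,j)$ with points $z_1,z_2\in C$. For $y=z_1\vee z_2$ the product is $4-i+j$, so the type is $(2,3)$, $(4,1)$ or $(3,0)$. The type is $(2,3)$ exactly when $y$ is adjacent to $p$. Type $(3,0)$ cannot occur: for a point $z_3\notin C$ on such a line, $y=z_1\vee z_3$ would give the product $-1$.

Each point of $C$ has two common neighbors with $p$, so it lies on exactly two lines of type $(2,3)$. It is joined to the remaining nine points of $C$ by three lines of type $(4,1)$. These five lines cover $C\cup A$. There are 12 lines of type $(2,3)$, and they cover all 36 pairs of points of $A$. So $C\cup A$ is a subspace with 21 points, hence a projective plane. The lines of type $(2,3)$ make $A$ an affine plane of order 3.

The lines $zz'$ and $zz''$ have type $(2,3)$ and are parallel in $A$. The third line of their parallel class meets each of them in a point of $C$ other than $z$. So it is the line $z'z''$, and the last assertion follows.
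\end{pf}

\begin{theorem}\label{her}
With Notations \ref{N1} and \ref{N2}, assume $t=0$, $k\ge5$ and $k\ne21$. Then $\G$ is isomorphic to $\Her(D,4)$.
\end{theorem}
\begin{pf}
By Lemma \ref{plane} and the Veblen--Young theorem, each $\Pi_x$ is ${\rm PG}(n-1,4)$, where $k=(4^n-1)/3$ and $n\ge4$. Let $\G'=\Her(n,4)$, with its eigenvalue $-(k+1)/2=\theta$. By (\ref{key}) the graph $\G'$ also has $t=0$, so all of the above applies to it.

{\it Step 1: a covering map.} Choose a vertex of each graph and a collineation between their linear spaces. By Lemma \ref{frame} the collineation extends to an isometry of the two eigenspaces, which we use to identify them. Call vertices $x$ of $\G$ and $x'$ of $\G'$ {\it matched} if $\bar x=\bar x'$ and some collineation $\phi:\Pi_x\to\Pi_{x'}$ preserves vectors. The chosen pair is matched. We show that if $x,x'$ are matched and $z\in\G(x)$, then $z,\phi(z)$ are matched.

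A vector is determined by its inner products with the vectors of $x$ and its neighbors. Hence $z\vee z'$ and $\phi(z)\vee\phi(z')$ have the same vector. So we get a bijection $\G(z)\to\G'(\phi(z))$ that preserves vectors. By Lemma \ref{plane}, the vertex $p$ of that lemma also has the same vector as its counterpart in $\G'$.

A line of $\Pi_z$ through $x$ is $L_z(z')$ for some $z'\in\G(x)$. Any other line contains points $z\vee z'$ and $z\vee z''$. Here $z,z',z''$ are noncollinear, since otherwise both points would lie on $L_z(z')$. So that line is $L_z(p)$ with $p$ as in Lemma \ref{plane}. For any $q\in\G_2(z)$, the line $L_z(q)$ consists of the $y\in\G(z)$ with $\ip{\bar y}{\bar q}\ne\sigma_3$. Thus the bijection maps lines to lines, and $z,\phi(z)$ are matched.

Distinct vertices of $\G'$ have distinct vectors, by (\ref{hercos}). So each $y\in X$ is matched with a unique vertex $\psi(y)$, and $\psi$ maps $\G(y)$ bijectively onto $\G'(\psi(y))$. Geodesics of $\G'$ lift to geodesics of $\G$. Hence $D\ge n$, and $\sigma_i$ is given by (\ref{hercos}) for $i\le n$. These numbers are distinct, so $\psi$ preserves all distances that are at most $n$. It remains to show $D=n$.

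{\it Step 2: $D=n$.} Let $\partial(x,y)=n$. Translating in $\G'$, we may assume $\psi(x)=0$. Then $H=\psi(y)$ is invertible. The neighbors of $y$ are the vertices $y_f$ with $\psi(y_f)=H+ff^*$, where $f$ runs over the nonzero column vectors up to scalars. The matrix $H+ff^*$ has rank $n-1$ if $f$ is nonisotropic for the form $f^*H^{-1}g$, and rank $n$ otherwise.

Let $f,g$ be nonisotropic and orthogonal, and suppose $\partial(x,y_f)=n-1$. The second common neighbor of $y_f,y_g$ maps to $H+ff^*+gg^*$, which has rank $n-2$. This neighbor is within distance $n$ of $x$, so it is at distance $n-2$. Hence $\partial(x,y_g)=n-1$.

The orthogonal complement of two independent nonisotropic vectors has dimension $n-2\ge2$ and a radical of dimension at most 1. So it contains a nonisotropic vector. Since $c_n\ne0$, it follows that $\partial(x,y_f)=n-1$ for every nonisotropic $f$. A neighbor of $y$ at distance $n+1$ from $x$ would therefore map to a matrix of rank $n$, giving $\sigma_{n+1}=\sigma_n$. But $\theta=\theta_D$ by Corollary \ref{rnu}, so this contradicts Lemma \ref{signs}. Thus $D=n$.
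\end{pf}

\section{Some bounds for large diameter}

In this section and the next we assume $D\ge60$, along with Notations \ref{N1} and \ref{N2}. We no longer assume $t=0$.

\begin{lemma}\label{b2}
We have $b_2\ge c_3+27$. If $c_2\ge2$ then $b_2\ge58$.
\end{lemma}
\begin{pf}
We first show $a_i\ne0$ for $2\le i\le29$. Suppose $a_i\ne0$ and $a_{i+1}=0$ with $2\le i<29$. Then $B_x(y)\subseteq A_x(y')$ for each edge $yy'$ in $\G_i(x)$, so $w(y,y')=b_i\le a_i$. By (\ref{cnt}), $c_{i+1}>a_i\ge b_i$. This is impossible since $2i+1\le D$.

For $3\le i\le29$ take an edge in $\G_i(x)$. The equality in Lemma \ref{horiz} shows that one of its numbers $u,w$ is positive. By Lemma \ref{count}, $(b_{i-1}-b_i)+(c_{i+1}-c_i)\ge1$. Summing over $i$ and using $c_{30}\le b_{29}$ gives $b_2-c_3\ge27$. If $c_2\ge2$, then Lemma \ref{quad} and $c_{30}\le b_{30}$ give $b_2-c_2\ge56$.
\end{pf}

\begin{lemma}\label{ball}
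Let $\varphi_0,\ldots,\varphi_D$ be nonnegative and not all zero, with $\varphi_i=0$ for $i\ge30$. Suppose
\[
c_i\varphi_{i-1}+a_i\varphi_i+b_i\varphi_{i+1}\ge\lambda\varphi_i\qquad\mbox{whenever }\varphi_i>0 .
\]
Then $\theta_1\ge\lambda$. If these inequalities are all strict then $\theta_1>\lambda$.
\end{lemma}
\begin{pf}
Take $x,y$ at distance 60. The functions $z\mapsto\varphi_{\partial(x,z)}$ and $z\mapsto\varphi_{\partial(y,z)}$ have disjoint supports, and no edge joins the supports. So on their span the Rayleigh quotient of the adjacency matrix is at least $\lambda$, and it exceeds $\lambda$ in the strict case.
\end{pf}

\begin{lemma}\label{window}
If $b\ge b_{15}$ and $0\le c\le c_{15}$, then $k-\theta_1\le b+c-1.96\sqrt{bc}$.
\end{lemma}
\begin{pf}
By continuity we may assume $c>0$. Put
\[
g_i=(c/b)^{i/2}\sin\frac{(i-14)\pi}{16}\quad(14\le i\le30),\qquad
\lambda=k-b-c+2\sqrt{bc}\,\cos\frac{\pi}{16}.
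\]
The sequence $g_i$ is log-concave, so it is nonincreasing after an index $j\ge15$ at which it is largest. Let $\varphi_i=g_j$ for $i\le j$, let $\varphi_i=g_i$ for $j\le i\le30$, and let $\varphi_i=0$ for $i>30$. The hypothesis of Lemma \ref{ball} holds for $i<j$ since $\lambda\le k$. For $j\le i\le29$,
\begin{align*}
&k\varphi_i+c_i(\varphi_{i-1}-\varphi_i)-b_i(\varphi_i-\varphi_{i+1})\\
&\qquad\ge kg_i+c(g_{i-1}-g_i)-b(g_i-g_{i+1})=\lambda\varphi_i .
\end{align*}
So $\theta_1\ge\lambda$. Finally $\cos(\pi/16)>0.98$.
\end{pf}

\section{The case $t\ne0$}

Throughout this section we suppose $t\ge1$, and we work toward a contradiction. By Lemmas \ref{wt}, \ref{b2} and (\ref{wle}),
\begin{equation}\label{sizes}
w\ge1,\qquad 29\le b_2\le a_2w,\qquad a_2\ge6,\qquad 36\le k\le a_2(w+2).
\end{equation}
Let $\rho_1,e_1$ be the values of $\rho,e$ for the eigenvalue $\theta_1$. We call the pair $(c_2,w)$ {\it small} if $c_2+9w/25<40/9$. This means that $c_2$ is $1,2,3,4$ and $w$ is at most $9,6,4,1$ respectively.

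\begin{lemma}\label{cap1}
If $(c_2,w)$ is not small then $\theta_1<3k/5$.
\end{lemma}
\begin{pf}
Suppose $\theta_1\ge3k/5$, so that $\rho_1>3/5$. By (\ref{e}) and (\ref{sizes}),
\[
b_2(e_1-\rho_1^2)=(a_2+c_2-1)\rho_1^2+(c_2-2)\rho_1-1\ge6\rho_1^2-\rho_1-1>0 .
\]
Now (\ref{key}) gives $c_2+w\rho_1^2\le(1+\rho_1)/\rho_1^2<40/9$, so the pair is small.
\end{pf}

\begin{lemma}\label{neg}
We have $\rho<0$.
\end{lemma}
\begin{pf}
Suppose first that $\rho\ge0$ and $e<0$. By (\ref{e}), $(k-1)\rho^2-\rho-1<0$, so $\rho<1/5$. By (\ref{id}), $\tau\ge1/(1+\rho)>5/6$. So $w=\tau b_2>24$, and $\theta_1<3k/5$ by Lemma \ref{cap1}. Also $c_3>\tau a_2>\tau w>25b_2/36$. Lemma \ref{window} with $b=b_2$ and $c=25b_2/36$ gives $k-\theta_1<0.07\,b_2$, a contradiction.

Now suppose $\rho\ge0$ and $e>0$. Then $\rho\ne0$ by (\ref{e}), so $\theta=\theta_1$ by Lemma \ref{extreme}. Put $q=1/\rho$. By (\ref{id}) we have $e\ge\rho^2$. So (\ref{key}) gives $we\le q^2+q-1$ and $w\le q^4+q^3-q^2$, and then (\ref{id}) gives $a_2\le q^2(q+1)^2$. By (\ref{sizes}),
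\[
36\le k\le q^2(q+1)^2(q^4+q^3-q^2+2).
\]
The right side is less than 31 for $q\le6/5$. Hence $q>6/5$, and so $k<12q^8$.

The cosines are decreasing. If $\sigma_{30}<0$, then $\varphi_i=\max\{\sigma_i-\sigma_{30},0\}$ satisfies the strict inequalities of Lemma \ref{ball} with $\lambda=\theta_1$, which is absurd. So $\sigma_{30}\ge0$, and in particular $0<\sigma<\rho$. By (\ref{rec}), $\sigma_{i+1}\le\sigma\sigma_i$, so $0<\sigma_{29}<\rho^{29}$. Apply Lemma \ref{vert} with $i=29$. The terms involving $\sigma_{30}$ have a nonpositive sum, so
\[
k\sigma_{29}^2\ge1-\sigma_2>1-\rho^2>0.3 .
\]
Thus $0.3\,q^{58}<k<12q^8$. This is impossible for $q>6/5$.
\end{pf}

\noindent
Corollary \ref{rnu} now applies with $\rho=-1/(r+1)$, and $\theta=\theta_D$. Put $s_i=(-1)^i\sigma_i>0$ and $s=s_1$. By (\ref{rho}),
\begin{equation}\label{s}
s=|\rho|+(1-|\rho|)/k .
\end{equation}

\begin{lemma}\label{params}
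We have $\theta_1<3k/5$, $\;\rho^2<0.2$, $\;s<0.46$, and $k<\rho^{-8}$.
\end{lemma}
\begin{pf}
We first show that $(c_2,w)$ is not small. Suppose it is. We use (\ref{rn}), (\ref{sizes}) and Lemma \ref{b2}.

Let $c_2=1$. Then $\tau\le9/29$, so $\nu>1+2r/3$. We have $a_2=1+w/\nu^2+rw/\nu$, so (\ref{wle}) gives $\nu(\nu-r)\le1$. If $r\le3/2$ then $\nu(\nu-r)>(1+2r/3)(1-r/3)\ge1$. Hence $r>3/2$ and $\nu>2$. Now $w=\nu^2(r^2+r-1)>11$, a contradiction.

Let $c_2\ge2$. Then $b_2\ge58$, so $\tau<1/9$ and $\nu>1+8r/9$. If $c_2=2$, then $r>1$ and $r(r+1)<2+6(9/17)^2$. So $r<3/2$ and $r/\nu<9/14$. Therefore $a_2<27/7+21/4<10$ and $b_2\le54$. If $c_2\in\{3,4\}$, then $r>1.3$, $\nu>2$ and $r(r+1)<5$, so $r<1.8$. Therefore $a_2<1.8\,(2+1.8+4)<15$ and $b_2\le56$. Both cases are contradictory.

So the pair is not small, and $\theta_1<3k/5$. If $r\le1.27$ then $c_2+w/2.27^2\le1.27\cdot2.27$, which makes the pair small. Hence $r>1.27$ and $|\rho|<0.441$. With (\ref{s}) and $k\ge36$ this gives the bounds on $\rho^2$ and $s$.

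Finally, (\ref{rn}) and $1\le\nu\le r+1$ give
\[
w+2\le(r+1)^2(r^2+r-1)+2\le(r+1)^4,\qquad a_2\le r^2\bigl((r+1)^2+1\bigr)<(r+1)^4 .
\]
So $k<(r+1)^8$ by (\ref{sizes}).
\end{pf}

\begin{lemma}\label{cap2}
We have $\theta_1<ks/(1-s)$.
\end{lemma}
\begin{pf}
Suppose $\rho_1>1/r$. By (\ref{F}),
\[
b_2\Bigl(\frac{e_1}{\rho_1}-\frac1\nu\Bigr)=F(\rho_1)+F(\rho)>F(1/r)+F(\rho)=\frac{k-1}{r(r+1)}+2c_2-3 .
\]
The right side is nonnegative, since $r(r+1)\le c_2+w\le k-1$. By (\ref{key}),
\[
r(r+1)=c_2+w/\nu^2<c_2+w(e_1/\rho_1)^2\le(1+\rho_1)/\rho_1^2<r(r+1),
\]
a contradiction. So $\rho_1\le1/r$ and $\theta_1<k/r$. By (\ref{s}), $1/r=|\rho|/(1-|\rho|)<s/(1-s)$.
\end{pf}

\noindent
The next lemma shows that once $b_i$ has dropped, $c_{i+1}$ must be large.

\begin{lemma}\label{grow}
Let $2\le i\le D-1$ and put $\eta=1-b_i/k$. If $\eta\ge s/(1+2s)$, then $c_{i+1}\ge k\eta s/(1+s)$.
\end{lemma}
\begin{pf}
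Put $\beta=b_i/k$, $\gamma=c_i/k$ and $s'=s/(1+s)$. We may assume $\gamma<s'\eta$. Then $a_i=k(\eta-\gamma)>0$. Put $B=b_i\delta_{i+1}^2>0$ and $C=c_i\delta_i^2$. By (\ref{d2}) and (\ref{rec}),
\[
B+C\le1-\sigma_2+(b_i\delta_{i+1}-c_i\delta_i)^2/k\le1-\sigma_2+\bigl(\sqrt{\beta B}+\sqrt{\gamma C}\bigr)^2 .
\]
Let $yy'$ be any edge in $\G_i(x)$. Since $u(y,y')\le c_i$, the equality in Lemma \ref{horiz} gives
\begin{align*}
\frac{w(y,y')}{b_i}\,B&\ge(1+s)(1-\sigma_2)-C\\
&\ge(1+s)\bigl(\eta B-2\sqrt{\beta\gamma BC}+(s'-\gamma)C\bigr)\\
&\ge(1+s)\Bigl(\eta-\frac{\beta\gamma}{s'-\gamma}\Bigr)B
=(1+s)\,\frac{s'\eta-\gamma}{s'-\gamma}\,B .
\end{align*}
By (\ref{cnt}) we obtain
\[
\frac{c_{i+1}}{k}\ge\gamma+(s'\eta-\gamma)\,\frac{(1+s)(\eta-\gamma)}{s'-\gamma}.
\]
The last fraction is at least 1, because
\[
(1+s)\eta-s\gamma>(1+s-ss')\eta=\frac{(1+2s)\eta}{1+s}\ge s' .
\]
Hence $c_{i+1}/k\ge s'\eta$.
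\end{pf}

\begin{lemma}\label{b14}
We have $b_{14}>3k/4$.
\end{lemma}
\begin{pf}
Suppose not. Since $s<1/2$, Lemma \ref{grow} applies with $i=14$ and gives $c_{15}\ge ks/(4+4s)$. We use Lemma \ref{window} with $b=3k/4$.

If $s\le1/5$, then $c=0$ gives $\theta_1\ge k/4$, contrary to Lemma \ref{cap2}. If $1/5<s\le1/3$, then $c=k/24$ gives $\theta_1>0.55k$, again contrary to Lemma \ref{cap2}. If $s>1/3$, then $c=k/16$ gives $\theta_1>0.61k$, contrary to Lemma \ref{params}.
\end{pf}

\begin{theorem}\label{t0}
With Notations \ref{N1} and \ref{N2}, assume $D\ge60$. Then $t=0$.
\end{theorem}
\begin{pf}
Suppose $t\ge1$, so that the above lemmas apply. By (\ref{rec}), $b_is_{i+1}\le(ks+a_i)s_i$. By Lemmas \ref{params} and \ref{b14},
\[
s_{i+1}<\frac{0.46+0.25}{0.75}\,s_i<0.95\,s_i\qquad(0\le i\le14).
\]
For these $i$ the left side of (\ref{m2}) is therefore at least $ks_{i+1}^2$, so
\[
ks_{i+1}^2-1\le\sigma_2(ks_i^2-1).
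\]
We have $0<\sigma_2<\rho^2<0.2$ and $k<\rho^{-8}$. Hence $ks_5^2\le1+k\sigma_2^5<1.2$, and
\[
ks_{13}^2<1.2\cdot0.95^{16}<0.6 .
\]
On the other hand, for $i=14$ the left side of (\ref{m2}) is at most $ks_{13}^2$. So $ks_{13}^2>1-\sigma_2>0.8$, a contradiction.
\end{pf}

\section{The classification}

\begin{theorem}\label{main}
Let $\G$ be a triangle-free distance-regular graph with diameter $D\ge60$ and valency $k\ge3$. Then the following are equivalent.
\begin{description}
\item[(i)] $\G$ has an eigenvalue of multiplicity $k$.
\item[(ii)] $\G$ is the $D$-cube, the folded $(2D+1)$-cube, or $\Her(D,4)$.
\end{description}
\end{theorem}
\begin{pf}
(i)$\Rightarrow$(ii) If $a_2=0$, apply Theorem \ref{JKM}. Assume $a_2\ne0$. Then $t=0$ by Theorem \ref{t0}, and $k>28$ by Lemma \ref{b2}. So $\G$ is $\Her(D,4)$ by Theorem \ref{her}.

\noindent(ii)$\Rightarrow$(i) In the three cases, the eigenvalues $k-2$, $2-k$ and $-(k+1)/2$ respectively have multiplicity $k$ \cite[Sections 9.2, 9.5C]{bcn}.
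\end{pf}

\begin{corollary}
Let $\G$ be a triangle-free distance-regular graph with $D\ge3$, $k\ge3$ and $a_2\ne0$. Assume $\G$ has an eigenvalue of multiplicity $k$. Then $\G$ is $\Her(D,4)$ or $k\le(a_2+c_2)^2$.
\end{corollary}
\begin{pf}
Assume $k>(a_2+c_2)^2$, so that $k\ge5$. By (\ref{wle}) we have $b_2>a_2w$, so $t=0$ by Lemma \ref{wt}. Lemma \ref{r1} gives $a_2+c_2=5$, so $k>25$. Now apply Theorem \ref{her}.
\end{pf}

\section{Directions for further research}

The graph $\Her(3,4)$ has antipodal covers of diameter 6 \cite[Section 11.3]{bcn}. They have valency 21, and their eigenvalue $-11$ has multiplicity 21. So Theorem \ref{main} fails for $D=6$. We know of no further example with larger diameter.

\begin{conjecture}\rm
Theorem \ref{main} holds for all $D\ge7$.
\end{conjecture}

\begin{problem}\rm
With Notations \ref{N1} and \ref{N2}, find the graphs with $t\ne0$. The Wells graph is one example. Decide whether there are infinitely many.
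\end{problem}

\begin{problem}\rm
The Odd graphs and the doubled Odd graphs have an eigenvalue of multiplicity $2k-2$. Decide whether a triangle-free distance-regular graph of large diameter can have an eigenvalue whose multiplicity lies strictly between $k$ and $2k-2$.
\end{problem}

\end{document}
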